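\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\frac{1}{2}}

\begin{document}

\title[Recursions for the full Poincar\'e polynomial]
{Recursions for the full Poincar\'e polynomial of the
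combinatorial moduli spaces of curves and Klein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poincar\'e polynomial of the combinatorial moduli space of
$n$-pointed curves has $n(n+1)/2$ variables. The topological recursion
of Mulase and Penkava computes it on a subvariety of dimension $n$.
We extend the recursion to subvarieties of dimension $3n-3$, and to
Klein surfaces. The extension determines the whole polynomial for
$n\le 3$. For all $(g,n)$ and all perimeters, it also determines the
weighted number of cells of each dimension in the Strebel
decomposition of $\cM_{g,n}$ itself. Finally, we prove that for every
$n$ the whole polynomial satisfies a linear recursion in the genus.
\end{abstract}

\maketitle
\allowdisplaybreaks
\tableofcontents

\section{Introduction}
\label{sect:intro}

Each choice of perimeters $\bp=(p_1,\dots,p_n)\in\bR_+^n$ gives a
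decomposition of the moduli space $\cM_{g,n}$ into orbifold cells
indexed by ribbon graphs. As $\bp$ varies, these decompositions fit
together into the isomorphism
\begin{equation}
\label{eq:strebel}
\cM_{g,n}\times\bR_+^n\cong RG_{g,n}
=\coprod_{\Gamma\text{ of type }(g,n)}
\frac{\bR_+^{e(\Gamma)}}{\Aut(\Gamma)}
\end{equation}
of Harer, Mumford and Strebel \cite{Harer,Strebel}. Here $\Gamma$ has
genus $g$, faces labeled by $N=\{1,\dots,n\}$, $e(\Gamma)$ edges, and
no vertex of valence less than $3$. Harer and Zagier \cite{HZ}
computed the alternating sum of the cells.

A finer record of the cells keeps the labels $i_\eta,j_\eta$ of the
faces on the two sides of each edge $\eta$. We treat the orientable
and the non-orientable theory together. Fix $b\in\{0,1\}$. A
\emph{graph} means a ribbon graph if $b=0$, and a M\"obius graph, with
$g\in\half\bZ$, if $b=1$. For $2g-2+n>0$ the
\emph{Poincar\'e polynomial} is
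\begin{equation}
\label{eq:P}
P_{g,n}(y)=\sum_{\Gamma\text{ of type }(g,n)}
\frac{1+b}{|\Aut(\Gamma)|}
\prod_{\eta\text{ edge of }\Gamma}y_{i_\eta j_\eta},
\end{equation}
where the $y_{ij}=y_{ji}$ are independent variables. For $b=1$ the
orientable graphs contribute the polynomial for $b=0$, and the other
graphs index the cells of the combinatorial moduli space of Klein
surfaces \cite{CGGO}. We also use the coordinates $c_{ij}$ given by
\begin{equation}
\label{eq:c}
y_{ij}=\frac{c_{ij}}{1-c_{ij}}.
\end{equation}

Mulase and Penkava \cite{MP} introduced (\ref{eq:P}) for $b=0$, in the
variables $z_{ij}=-y_{ij}$. Their main theorem is a topological
recursion for its restriction to the matrices $c$ of rank one,
\begin{equation}
\label{eq:rankone}
c_{ij}=a_ia_j,\qquad a_i=\frac{t_i+1}{t_i-1}.
\end{equation}
This restriction retains $n$ of the $n(n+1)/2$ variables. Moreover,
it counts the cells of the product (\ref{eq:strebel}), whereas a
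given $\bp$ meets only some of them. So we ask:
\emph{Does a recursion reach the remaining variables, and does it
count the cells of $\cM_{g,n}$ itself?}

We answer both parts affirmatively. A \emph{hierarchy} on $N$ is a
sequence $(I_1,\dots,I_m)$ of subsets such that for $k<l$ either
$I_l\subset I_k$ or $I_l\cap I_k=\emptyset$. Repeated sets and empty
sets are allowed. Given a hierarchy, let $F_{g,n}(a_N)$ be the value of
$P_{g,n}$ at
\begin{equation}
\label{eq:hier}
c_{ij}=a_ia_j\sum_{k\,:\,i,j\in I_k}s_k .
\end{equation}
It is a rational function of $a_N=(a_i)_{i\in N}$ and
$s_1,\dots,s_m$. The case $m=1$, $I_1=N$, $s_1=1$ is
(\ref{eq:rankone}). For $J\subset N$, the function $F_{g,|J|}(a_J)$
refers to the hierarchy $(I_k\cap J)$. Additional arguments $u,v$ stand
for new faces that belong to exactly those $I_k$ which contain $I_m$.
In the unstable range we put
\begin{equation}
\label{eq:initial}
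P_{0,1}=0,\qquad P_{0,2}=\log(1+y_{12}),\qquad
P_{\half,1}=\frac b2\log(1+y_{11}),
\end{equation}
and $P_{g,n}=0$ for $g<0$.

\begin{thm}
\label{thm:main}
Let $2g-2+n>0$, let $(I_1,\dots,I_m)$ be a hierarchy on $N$, and set
$$
\sigma=\sum_{k\,:\,I_m\subset I_k}s_k,\qquad
\nabla_a=\frac{a^2}{1-\sigma a^2}\,\frac{\partial}{\partial a}.
$$
Then
\begin{equation}
\label{eq:main}
F_{g,n}(a_N)=F_{g,n}(a_N)\big|_{s_m=0}
+\int_0^{s_m}\Bigg[\sum_{\substack{i,j\in I_m\\ i<j}}\cJ_{ij}
+\half\sum_{i\in I_m}\cC_i\Bigg]ds_m,
\end{equation}
where
\begin{align*}
\cJ_{ij}&=\frac{a_ia_j}{(a_i-a_j)(1-\sigma a_ia_j)}
\Big(\nabla_{a_i}F_{g,n-1}(a_{N\setminus\{j\}})
-\nabla_{a_j}F_{g,n-1}(a_{N\setminus\{i\}})\Big),\\
\cC_i&=b\,\nabla_{a_i}^2F_{g-\half,n}(a_N)
+\nabla_u\nabla_v\Bigg[(1+b)F_{g-1,n+1}(u,v,a_{N\setminus\{i\}})\\
&\hspace{40mm}
+\sum_{\substack{g_1+g_2=g\\ J\sqcup J'=N\setminus\{i\}}}
F_{g_1,|J|+1}(u,a_J)F_{g_2,|J'|+1}(v,a_{J'})\Bigg]\Bigg|_{u=v=a_i}.
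\end{align*}
Together with {\rm(\ref{eq:initial})} and the value $F_{g,n}=0$ for
$m=0$, this recursion determines $F_{g,n}$ for all $(g,n)$ and all
hierarchies. For $n\le3$ it determines the whole polynomial $P_{g,n}$.
\end{thm}

For $n\ge2$ the families (\ref{eq:hier}) reach dimension $3n-3$. In
the proof, each $\cJ_{ij}$ and each $\cC_i$ is identified with a single
partial derivative of $P_{g,n}$. Another combination of the same terms
gives the following.

\begin{cor}
\label{cor:MP}
On the locus {\rm(\ref{eq:rankone})}, for $2g-2+n>0$,
\begin{equation}
\label{eq:MP}
F_{g,n}(a_N)=\int_0^{a_1}\Big[\cC_1+\sum_{j=2}^n\cJ_{1j}\Big]
\frac{da_1}{a_1}.
\end{equation}
For $b=0$ and $2g-2+n\ge2$ this is the recursion of
{\rm\cite[Theorem~1.1]{MP}}.
\end{cor}

The case $b=1$ is the analogue for Klein surfaces that is proposed as
future work in \cite{CGGO}.

The extra variables give access to $\cM_{g,n}$ itself. Let
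$\Pi_\Gamma(\bp)\subset\bR_+^{e(\Gamma)}$ be the set of metrics on
$\Gamma$ with perimeters $\bp$. The Poincar\'e polynomial of the cell
decomposition attached to $\bp$ is
$$
f_{g,n}(x;\bp)=\sum_{\Gamma\,:\,\Pi_\Gamma(\bp)\ne\emptyset}
\frac{1+b}{|\Aut(\Gamma)|}\;x^{\dim\Pi_\Gamma(\bp)}.
$$
Order the nonzero vectors of $\{-1,0,1\}^n$ by $r\preceq r'$ if
$r'$ agrees with $r$ on the support of $r$. For $h\in\bR^n$, let
$y[h]$ be the matrix obtained from $y$ by replacing $y_{ij}$ with $0$
whenever $h_i+h_j<0$. Define
\begin{equation}
\label{eq:Sigma}
\Sigma_\bp(y)=\sum_{k=0}^n(-1)^k
\sum_{\substack{r^1\prec\dots\prec r^k\\
\la\bp,r^l\ra\le0\text{ for all }l}}
P_{g,n}\big(y[r^1+\dots+r^k]\big).
\end{equation}
The term $k=0$ is $P_{g,n}(y)$. Let $\mathbf 1$ be the matrix with all
entries $1$, and put $B(r)_{ij}=(1-r_ir_j)/2$ for $r\in\{\pm1\}^n$.

\begin{thm}
\label{thm:slice}
For $2g-2+n>0$ and every $\bp\in\bR_+^n$,
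\begin{equation}
\label{eq:slice}
x^nf_{g,n}(x;\bp)=\Sigma_\bp(x\mathbf 1)
-\frac{1+x}{2}\sum_{\substack{r\in\{\pm1\}^n\\ \la\bp,r\ra=0}}
\Sigma_\bp\big(xB(r)\big).
\end{equation}
Every value of $P_{g,n}$ on the right-hand side is determined by the
recursion {\rm(\ref{eq:main})}.
\end{thm}

For $n\ge4$ the families (\ref{eq:hier}) do not fill the space of
symmetric matrices. Nevertheless, a recursion holds with no
restriction on the variables. It is linear, and it does not change $n$.

\begin{thm}
\label{thm:linear}
Fix $n\ge1$ and $b\in\{0,1\}$, and let
$\vartheta=\sum_{i\le j}y_{ij}\,\partial/\partial y_{ij}$. There are
operators $L_0\ne0,L_1,\dots,L_R$, which are polynomials in
$\vartheta$ with coefficients in $\bQ[y]$ and do not depend on $g$,
such that
\begin{equation}
\label{eq:linear}
L_0P_{g,n}+L_1P_{g-\half,n}+\dots+L_RP_{g-\frac R2,n}=0
\end{equation}
for all $g$. Here unstable terms are read as $0$. For all sufficiently
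large $g$, given the terms of lower genus, $P_{g,n}$ is the only
polynomial solution with no monomial of degree less than $2g-1+n$.
Thus finitely many initial values determine $P_{g,n}(y)$ for all $g$.
\end{thm}

Theorem~\ref{thm:linear} is an existence theorem. We have no closed
formula for the operators $L_k$, and for $n\ge4$ we have no explicit
closed recursion in all the variables.

\begin{rem}
\begin{enumerate}
\item
The recursion of \cite{MP} is the Laplace transform of the lattice
point recursion of \cite{CMS,N}. The latter has been extended to stable
curves \cite{DN}, to one-cut matrix models \cite{GMM}, and to M\"obius
graphs with a measure of non-orientability \cite{CGGO}. These
extensions record only the perimeters, so they have one variable for
each face, as in (\ref{eq:rankone}). The case $b=1$ of
Corollary~\ref{cor:MP} can also be derived from \cite{CGGO}.

\item
Maps with a prescribed number of edges between each pair of vertices
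were counted by Goulden and Slofstra \cite{GS} for two vertices, and by
Chan \cite{Chan} when the adjacent pairs form a tree. Our problem is
the dual one, and Proposition~\ref{prop:range} covers both of these
ranges. The cut equation of Arkani-Hamed, Frost and Salvatori
\cite{AFS} allows independent variables. It passes through all bordered
surfaces with marked boundary points, whereas (\ref{eq:main}) and
(\ref{eq:linear}) involve only the $P_{g,n}$.

\item
Edge removal is the method of Tutte and of Walsh and Lehman \cite{WL}.
For a single set $I_1=N$, the integrand of (\ref{eq:main}) is a form of
the cut-and-join operator of the Gaussian model \cite{MS}. A totally
ordered hierarchy corresponds to a chain of matrices, for which a
residue recursion is known when $b=0$ \cite{EPF}.

\item
For $n=1$, explicit linear recursions in the genus are due to Harer and
Zagier \cite{HZ} for $b=0$ and to Ledoux \cite{Ledoux} for $b=1$.
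Chaudhuri and Do \cite{CD} used D-finiteness to obtain such recursions
for other one-point functions. We combine that idea with the
supersymmetry method of random matrix theory \cite{Efetov}.
\end{enumerate}
\end{rem}

Section~\ref{sect:model} fixes the conventions on graphs.
Section~\ref{sect:removal} gives two edge removal identities for graphs
of arbitrary valence, and Section~\ref{sect:change} relates these
graphs to $P_{g,n}$. The recursion is proved in
Section~\ref{sect:recursion}, and its range is described in
Section~\ref{sect:range}. Theorems~\ref{thm:slice} and \ref{thm:linear}
are proved in Sections~\ref{sect:slice} and \ref{sect:linear}. The
appendix contains examples.

\section{Graphs and gluings of polygons}
\label{sect:model}

A \emph{M\"obius graph} of type $(g,n)$ is a cell decomposition of a
closed connected surface of Euler characteristic $2-2g$, with $n$
labeled faces and at least one edge \cite{MW}. A \emph{ribbon graph} is
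such a decomposition of an oriented surface. Automorphisms are
permutations of flags that preserve the incidences and the labels of
the faces, and also the orientation in the case of a ribbon graph. The
\emph{degree} of a face is the number of its sides.

In (\ref{eq:P}) and in $f_{g,n}$, all valences are at least $3$.
We also need the sum over graphs of arbitrary valence,
$$
U_{g,n}(\gamma)=\sum_{\substack{\Gamma\text{ of type }(g,n)\\
\text{any valences}}}\frac{1+b}{|\Aut(\Gamma)|}
\prod_\eta\gamma_{i_\eta j_\eta}\ \in\ \bQ[[\gamma]],
\qquad \gamma_{ij}=\gamma_{ji}.
$$
When the faces are labeled by a set $J$, we write $U_{g,|J|}(J)$, and
likewise for $P$. The operator
$$
E_i=\sum_j(1+\delta_{ij})\,\gamma_{ij}
\frac{\partial}{\partial\gamma_{ij}}
$$
multiplies the weight of a graph by the degree of face $i$.

Take $n$ oriented polygons with $p_1,\dots,p_n\ge1$ sides, each with a
distinguished corner, its \emph{root}. A \emph{gluing} pairs the sides
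and identifies the two sides of each pair. An identification is
\emph{straight} if it reverses the boundary orientation, and
\emph{twisted} otherwise. Twisted identifications are allowed only for
$b=1$. The group $\Aut(\Gamma)$ acts freely on the choices of roots,
and for $b=1$ on the choices of roots and orientations, of the faces of
$\Gamma$. Hence $\Gamma$ arises from
$(1+b)^np_1\cdots p_n/|\Aut(\Gamma)|$ gluings, and
\begin{equation}
\label{eq:gluing}
(1+b)^{n-1}U_{g,n}=\sum_{p_1,\dots,p_n\ge1}\frac1{p_1\cdots p_n}
\sum_{\substack{\text{connected gluings}\\ \text{of genus }g}}
\prod_\eta\gamma_{i_\eta j_\eta}.
\end{equation}

The graphs of type $(0,1)$ are the plane trees. Rooted plane trees with
edge weight $\gamma_{ii}$, including the tree with no edge, are counted
by the Catalan series $C_i$, which satisfies
\begin{equation}
\label{eq:catalan}
C_i=1+\gamma_{ii}C_i^2 .
\end{equation}

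\section{Edge removal for graphs of arbitrary valence}
\label{sect:removal}

In the next statement $1'$ and $1''$ are two new labels. After
differentiation, both are replaced by $1$ in every subscript.

\begin{prop}
\label{prop:removal}
Let $2g-2+n>0$.

{\rm(a)} For arbitrary $\gamma$ we have
\begin{equation}
\label{eq:Ucut}
2\Big(\frac{\partial}{\partial\gamma_{11}}-C_1E_1\Big)U_{g,n}
=E_{1'}E_{1''}\,\cS(U)+b\,(E_1+1)E_1U_{g-\half,n},
\end{equation}
where
$$
\cS(U)=(1+b)\,U_{g-1,n+1}(1',1'',2,\dots,n)
+\sum_{\substack{g_1+g_2=g\\ J\sqcup J'=N\setminus\{1\}}}
U_{g_1,|J|+1}(1',J)\,U_{g_2,|J'|+1}(1'',J'),
$$
and the terms with a factor of type $(0,1)$ are omitted from the sum.

{\rm(b)} Suppose that $\gamma_{ij}=\sigma\alpha_i\alpha_j$ and
$\gamma_{ik}=\alpha_i\rho_k$ for $i,j\in\{1,2\}$ and $k\ge3$. Then
\begin{equation}
\label{eq:Ujoin}
\frac{\partial U_{g,n}}{\partial\gamma_{12}}
=\frac{\alpha_1E_1U_{g,n-1}(N\setminus\{2\})
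-\alpha_2E_2U_{g,n-1}(N\setminus\{1\})}{\alpha_1-\alpha_2}.
\end{equation}
\end{prop}

\begin{proof}
(a) Applied to (\ref{eq:gluing}), the operator
$2\,\partial/\partial\gamma_{11}$ marks a side $\eta$ of polygon $1$
that is paired with another side of the same polygon, and erases the
weight of this edge. We move the root to the beginning of $\eta$, which
cancels the factor $1/p_1$. The boundary of the polygon now reads
$\eta A\eta^{-1}B$ in the straight case and $\eta A\eta B$ in the
twisted case. Here $A$ and $B$ are strings of sides, possibly empty.

In the straight case, gluing along $\eta$ turns the polygon into an
annulus. Replace the annulus with two rooted polygons $1'$ and $1''$,
bounded by $A$ and $B$. An empty string gives the tree with no edge.
This operation is reversible, and it raises the Euler characteristic by
$2$. The new gluing is either connected of genus $g-1$, or has two
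components, one containing $1'$ and the other $1''$, whose genera add
up to $g$. The two roots give the operators $E_{1'}E_{1''}$. A
component of type $(0,1)$ gives the factor $C_1$, and can occur on
either side. Both components cannot be of this type, since
$(g,n)\neq(0,1)$.

In the twisted case, gluing along $\eta$ gives a M\"obius band bounded
by $AB^{-1}$. Replace it with a polygon that has this boundary, rooted
at the beginning of $A$. The result is a connected gluing of genus
$g-\half$. The new polygon has $p=|A|+|B|\ge1$ sides, because
$(g,n)\ne(\half,1)$. The old gluing is recovered from the new one and
the number $|A|\in\{0,\dots,p\}$. This gives the operator
$(E_1+1)E_1$.

Now divide by $(1+b)^{n-1}$. A factor $1+b$ remains only in the
connected term with $n+1$ faces, and we obtain (\ref{eq:Ucut}).

(b) The derivative marks an edge $\eta$ between polygons $1$ and $2$.
We use it to root both polygons. For $b=1$, reversing the orientation
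of polygon $2$ is a bijection between the gluings in which $\eta$ is
twisted and those in which it is straight. So we may assume that
$\eta$ is straight, at the cost of a factor $1+b$. This factor is
absorbed when (\ref{eq:gluing}) passes from $n$ to $n-1$.

The polygons $\eta A$ and $\eta^{-1}B$ merge into a rooted polygon
$AB$, and the genus is unchanged. The merged polygon has $p\ge1$ sides,
because $(g,n)\ne(0,2)$. Again the old gluing is recovered from
$|A|\in\{0,\dots,p\}$. Write
$U_{g,n-1}(N\setminus\{2\})=\sum_pw_p\alpha_1^p$, so that
$U_{g,n-1}(N\setminus\{1\})=\sum_pw_p\alpha_2^p$. By the hypothesis on
$\gamma$, the weight of the old gluing depends on $|A|$ only through
the factor $\alpha_1^{|A|}\alpha_2^{p-|A|}$. Therefore
$$
\frac{\partial U_{g,n}}{\partial\gamma_{12}}
=\sum_pp\,w_p\sum_{k=0}^p\alpha_1^k\alpha_2^{p-k}
=\sum_pp\,w_p\,\frac{\alpha_1^{p+1}-\alpha_2^{p+1}}{\alpha_1-\alpha_2},
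$$
which is (\ref{eq:Ujoin}).
\end{proof}

\section{The change of variables}
\label{sect:change}

The standard removal of vertices of valence $1$ and $2$ is compatible
with independent edge weights.

\begin{prop}
\label{prop:change}
Let $y$ and $c$ be related by {\rm(\ref{eq:c})}, and put
\begin{equation}
\label{eq:gamma}
\gamma_{ij}=\frac{c_{ij}}{(1+c_{ii})(1+c_{jj})}.
\end{equation}
Then $C_i=1+c_{ii}$, and $U_{g,n}(\gamma)=P_{g,n}(y)$ for all
$(g,n)\ne(0,1)$.
\end{prop}

\begin{proof}
The series $1+c_{ii}$ solves (\ref{eq:catalan}), so it equals $C_i$.

A graph of type $(g,n)\ne(0,1)$ is not a tree. Deleting univalent
vertices repeatedly, we reach its \emph{core}, a graph of the same type
with all valences at least $2$. The graphs with core $\Gamma_0$ are
obtained by planting a rooted plane tree in each corner of $\Gamma_0$.
Their isomorphism classes are the orbits of $\Aut(\Gamma_0)$ on the
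plantings, and their automorphism groups are the stabilizers. So their
total weight is the weight of $\Gamma_0$, times a factor $C_i$ for each
corner of face $i$. A face has as many corners as sides. Hence
$U_{g,n}$ is the sum over cores with the edge weights
$\gamma_{ij}C_iC_j=c_{ij}$.

If $2g-2+n>0$, a core is a subdivision of a unique graph with all
valences at least $3$. The same orbit count replaces $c_{ij}$ with
$c_{ij}+c_{ij}^2+\cdots=y_{ij}$, and gives (\ref{eq:P}). In the types
$(0,2)$ and $(\half,1)$ a core is a cycle. The cycle of length $k$ has
weight $c_{12}^k/k$ and $b\,c_{11}^k/(2k)$, respectively. Summing over
$k$ gives (\ref{eq:initial}).
\end{proof}

From (\ref{eq:gamma}) and the chain rule we find
\begin{equation}
\label{eq:chain}
\frac{\partial}{\partial c_{11}}
=\frac1{C_1^2}\Big(\frac{\partial}{\partial\gamma_{11}}-C_1E_1\Big),
\qquad
\frac{\partial}{\partial c_{12}}
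=\frac1{C_1C_2}\,\frac{\partial}{\partial\gamma_{12}}.
\end{equation}
Thus the change of variables absorbs the tree term of (\ref{eq:Ucut}).

\section{Topological recursion along a hierarchy}
\label{sect:recursion}

We first identify the individual terms of the recursion.

\begin{thm}
\label{thm:terms}
Let $2g-2+n>0$. At the matrix {\rm(\ref{eq:hier})}, for $i\in I_m$ and
$j\in I_m\setminus\{i\}$,
\begin{equation}
\label{eq:terms}
2a_i^2\,\frac{\partial P_{g,n}}{\partial c_{ii}}=\cC_i,
\qquad
a_ia_j\,\frac{\partial P_{g,n}}{\partial c_{ij}}=\cJ_{ij}.
\end{equation}
\end{thm}

\begin{proof}
We work in $\bQ[s][[a]]$, and may take $i=1$ and $j=2$. Every $I_k$
either contains $I_m$ or is disjoint from it. So all elements of $I_m$
belong to the same sets of the hierarchy, and $c_{11}=\sigma a_1^2$.
By (\ref{eq:gamma}), the variable $a_1$ enters $\gamma$ only through a
rescaling of the first row and the first column by
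$$
\alpha_1=\frac{a_1}{C_1}=\frac{a_1}{1+\sigma a_1^2}.
$$
Hence $E_1$ acts on the functions $F$ as
$\alpha_1\,\partial/\partial\alpha_1$. Since
$d\alpha_1/da_1=(1-\sigma a_1^2)/C_1^2$, we get
\begin{equation}
\label{eq:nabla}
\nabla_{a_1}=\alpha_1^2\frac{\partial}{\partial\alpha_1}=\alpha_1E_1,
\qquad
\nabla_{a_1}^2=\alpha_1^2(E_1+1)E_1 .
\end{equation}
The same holds for the other elements of $I_m$, and for the new faces
$1',1''$ with the variables $u,v$. Setting $u=v=a_1$ replaces $1'$ and
$1''$ by $1$ in every subscript.

Multiply (\ref{eq:Ucut}) by $\alpha_1^2$, and apply
Proposition~\ref{prop:change}. By (\ref{eq:chain}) the left-hand side
becomes $2a_1^2\,\partial P_{g,n}/\partial c_{11}$. By (\ref{eq:nabla})
and $F_{0,1}=0$, the right-hand side becomes $\cC_1$.

The faces $1$ and $2$ belong to the same sets $I_k$, so the hypothesis
of Proposition~\ref{prop:removal}(b) holds. The second identity now
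follows from (\ref{eq:Ujoin}), (\ref{eq:chain}), (\ref{eq:nabla}) and
\[
C_1C_2(\alpha_1-\alpha_2)=(a_1-a_2)(1-\sigma a_1a_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The derivative $\partial c_{ij}/\partial s_m$ is $a_ia_j$ for
$i,j\in I_m$, and $0$ otherwise. By (\ref{eq:terms}), the integrand of
(\ref{eq:main}) is therefore $\partial F_{g,n}/\partial s_m$. This
proves the formula.

The term $F_{g,n}|_{s_m=0}$ belongs to the shorter hierarchy
$(I_1,\dots,I_{m-1})$. Since $F_{0,1}=0$, every function that
contributes to the integrand has a smaller value of $2g-2+n$. Thus
$F_{g,n}$ is determined by induction, first on $2g-2+n$ and then on
$m$. The assertion for $n\le3$ is part of
Proposition~\ref{prop:range} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MP}]
For $c_{ij}=a_ia_j$, the chain rule and (\ref{eq:terms}) give
$a_1\,\partial F_{g,n}/\partial a_1=\cC_1+\sum_{j\ge2}\cJ_{1j}$. Face
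$1$ has at least one side, so $F_{g,n}$ vanishes at $a_1=0$. This
proves (\ref{eq:MP}).

Under $a=(t+1)/(t-1)$ the point $a=0$ becomes $t=-1$, and
$$
\frac{da}{a}=-\frac{2\,dt}{t^2-1},\qquad
\nabla_a=\frac{(t^2-1)^2}{8t}\frac{\partial}{\partial t},\qquad
\frac{a_1a_j}{(a_1-a_j)(1-a_1a_j)}
=\frac{(t_1^2-1)(t_j^2-1)}{4(t_1^2-t_j^2)}.
$$
Let $b=0$ and $2g-2+n\ge2$. The terms of $\cC_1$ that contain
$F_{0,2}(\,\cdot\,,a_j)$ combine with the first half of $\cJ_{1j}$
through
$$
\frac{a_1a_j}{(a_1-a_j)(1-a_1a_j)}+2\nabla_{a_1}F_{0,2}(a_1,a_j)
=\frac{t_1^2-1}{4t_1}
\bigg(1+\frac{t_j(t_1^2-1)}{t_1^2-t_j^2}\bigg).
$$
Only stable products remain in $\cC_1$, and substitution gives the
formula of \cite[Theorem~1.1]{MP} term by term.
\end{proof}

\section{The range of the recursion}
\label{sect:range}

\begin{Def}
A complex symmetric $n\times n$ matrix $c$ is \emph{reducible} if
$n=1$, or if there are $i\ne j$ and a number $\lambda$ with the
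following two properties: $c_{ik}=\lambda c_{jk}$ for all
$k\notin\{i,j\}$, and the matrix obtained by deleting row and column
$i$ is reducible.
\end{Def}

\begin{prop}
\label{prop:range}
The recursion {\rm(\ref{eq:main})} determines the value of $P_{g,n}$
at every reducible matrix $c$ with no entry equal to $1$. The following
matrices are reducible, whatever their diagonal entries:
\begin{enumerate}
\item all matrices with $n\le3$;
\item those with $c_{ij}=\mu_i\nu_j$ for $i<j$;
\item those whose nonzero off-diagonal entries form a forest on $N$.
\end{enumerate}
\end{prop}

\begin{proof}
By continuity, it suffices to show that a reducible matrix lies in the
closure of one family (\ref{eq:hier}). This is clear for $n=1$. Let
$i,j,\lambda$ be as in the definition. By induction, approximate the
matrix on $N\setminus\{i\}$ by matrices (\ref{eq:hier}) with
$a_j\ne0$, and approximate $\lambda$ by $\lambda'\ne0$. Insert $i$ into
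every set that contains $j$, and put $a_i=\lambda'a_j$. Then append the
sets $\{i,j\},\{i\},\{j\}$. The result is a hierarchy. Its three new
parameters give $c_{ij},c_{ii},c_{jj}$ any desired values, and they do
not affect the other entries.

Case (1) is immediate for $n\le2$. For $n=3$, one of $c_{13},c_{23}$ is
a multiple of the other. In case (2), one of the last two rows is a
multiple of the other outside the last two columns, and deleting it
preserves the form of the matrix. In case (3), take for $i$ a leaf with
neighbor $j$, or an isolated vertex with any $j$, and take $\lambda=0$.
\end{proof}

For $n\ge2$ the matrices in (2) form a family of dimension $3n-3$. Case
(3) determines the coefficient in $P_{g,n}$ of every monomial whose
off-diagonal variables form a tree.

\begin{rem}
The bound $n\le3$ is sharp for this induction. For $n=4$, let $\Delta$
be the product of the three differences among $c_{12}c_{34}$,
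$c_{13}c_{24}$ and $c_{14}c_{23}$. It involves no diagonal entry, and
it vanishes when two rows of $c$ are proportional. So adding $\Delta^2$
to $P_{g,4}$ changes neither its value at $c=0$ nor the left-hand sides
of (\ref{eq:terms}).
\end{rem}

\section{The cells for fixed perimeters}
\label{sect:slice}

Let $A_\Gamma$ be the matrix whose column for the edge $\eta$ is the
sum of the $i_\eta$-th and the $j_\eta$-th basis vectors of $\bR^n$.
Then
$\Pi_\Gamma(\bp)=\{\ell\in\bR_+^{e(\Gamma)}\mid A_\Gamma\ell=\bp\}$.
We detect whether this set is empty by the Euler characteristic of a
dual cone, a standard device of convex geometry \cite{Barvinok}. Put
$$
K_\Gamma=\{h\in\bR^n\mid
h_{i_\eta}+h_{j_\eta}\ge0\text{ for all }\eta,\quad\la\bp,h\ra\le0\}.
$$
Let $\chi$ denote the Euler characteristic with compact supports. It is
additive on polyhedral sets, and it equals $(-1)^k$ on a nonempty
relatively open convex polyhedron of dimension $k$.

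Call $\Gamma$ \emph{bicolorable} if some $r\in\{\pm1\}^n$ satisfies
$r_{i_\eta}=-r_{j_\eta}$ for all $\eta$. The dual graph of $\Gamma$ is
connected. Hence such an $r$ is unique up to sign and spans
$\ker A_\Gamma^T$, while $\ker A_\Gamma^T=0$ if $\Gamma$ is not
bicolorable. A nonempty $\Pi_\Gamma(\bp)$ therefore has dimension
$e(\Gamma)-n+1$ in the first case and $e(\Gamma)-n$ in the second.

\begin{lem}
\label{lem:cone}
If $\Pi_\Gamma(\bp)$ is empty, then $\chi(K_\Gamma)=0$. Otherwise
$\chi(K_\Gamma)$ is $-1$ if $\Gamma$ is bicolorable, and $1$ if it is
not.
\end{lem}

\begin{proof}
A closed convex polyhedral cone is the product of a linear space and a
pointed cone. A nonzero pointed cone is the disjoint union of its apex
and the product of an open ray with a compact polytope, so it has
$\chi=1-1=0$. Thus $\chi(K_\Gamma)=0$ unless $K_\Gamma$ is a linear
space.

Stiemke's lemma \cite{Stiemke} says that vectors $v_1,\dots,v_k$
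satisfy a linear relation with strictly positive coefficients if and
only if the inequalities $\la v_l,h\ra\ge0$ for all $l$ force
$\la v_l,h\ra=0$ for all $l$. The latter condition means that these
inequalities define a linear space. Apply this to $-\bp$ and the
columns of $A_\Gamma$. We find that $K_\Gamma$ is a linear space
exactly when $\Pi_\Gamma(\bp)\ne\emptyset$. In that case $\bp$ lies in
the span of the columns, so $K_\Gamma=\ker A_\Gamma^T$.
\end{proof}

\begin{lem}
\label{lem:Sigma}
We have
$\displaystyle\Sigma_\bp(y)=\sum_\Gamma\frac{1+b}{|\Aut(\Gamma)|}\,
\chi(K_\Gamma)\prod_\eta y_{i_\eta j_\eta}$.
\end{lem}

\begin{proof}
To a chain $r^1\prec\dots\prec r^k$ attach the relatively open cone
$\tau=\bR_+r^1+\dots+\bR_+r^k$ of dimension $k$, with $\tau=\{0\}$ for
$k=0$. These cones partition $\bR^n$. Indeed, the chain of a vector $h$
is found by letting $r^l$ record the signs of those $h_i$ whose
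absolute value is among the $l$ largest distinct nonzero values. On
$\tau$ the sign of each $h_i$ and the order of the $|h_i|$ are
constant. So the sign of each $h_i+h_j$ is constant as well.

The set $\tau\cap\{\la\bp,h\ra>0\}$ is empty if $\la\bp,r^l\ra\le0$ for
all $l$. Otherwise it is a nonempty open convex subset of $\tau$. Hence
$\chi(\tau\cap\{\la\bp,h\ra\le0\})$ is $(-1)^k$ in the first case and
$0$ in the second. By additivity, $\chi(K_\Gamma)$ is the sum of
$(-1)^k$ over those chains in (\ref{eq:Sigma}) for which
$h=r^1+\dots+r^k$ satisfies $h_{i_\eta}+h_{j_\eta}\ge0$ for all $\eta$.
These are exactly the chains for which the monomial of $\Gamma$
survives in $P_{g,n}(y[h])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
We compare the contributions of one graph with $e$ edges, omitting the
factor $(1+b)/|\Aut(\Gamma)|$. By the two lemmas, both sides of
(\ref{eq:slice}) receive $0$ if $\Pi_\Gamma(\bp)=\emptyset$. Suppose
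that $\Pi_\Gamma(\bp)\ne\emptyset$. If $\Gamma$ is not bicolorable, its
monomial vanishes at every $xB(r)$, and both sides receive $x^e$. If it
is bicolorable, its two colorings $\pm r$ satisfy
$\la\bp,r\ra=\la\ell,A_\Gamma^Tr\ra=0$ for $\ell\in\Pi_\Gamma(\bp)$.
The right-hand side then receives $-x^e+(1+x)x^e=x^{e+1}$, as does the
left-hand side. This proves (\ref{eq:slice}).

It remains to show that the matrices $c$ that occur are covered by
Proposition~\ref{prop:range}(2) after relabeling. Their nonzero entries
all equal $\kappa=x/(1+x)$.

For $(x\mathbf 1)[h]$, order the indices by decreasing $|h_i|$, with
positive $h_i$ first among ties. For $i<j$ we then have $h_i+h_j\ge0$
if and only if $h_i\ge0$. So take $\nu_j=1$, and let $\mu_i$ be
$\kappa$ if $h_i\ge0$ and $0$ otherwise.

For $(xB(r))[h]$, order the indices by decreasing $r_ih_i$, with
$r_i=1$ first among ties. For $i<j$ the entry is then nonzero if and
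only if $r_i=1$ and $r_j=-1$. So take $\mu_i=\kappa(1+r_i)/2$ and
$\nu_j=(1-r_j)/2$.
\end{proof}

\section{A linear recursion in all the variables}
\label{sect:linear}

Let $\bK$ be a field of characteristic $0$. A power series over $\bK$
in finitely many variables is \emph{D-finite} if its partial
derivatives of all orders span a finite-dimensional space over the
field of rational functions. Equivalently, in each variable it
satisfies a nonzero linear ordinary differential equation whose
coefficients are polynomials in all the variables. By the theorems of
Lipshitz \cite{L1,L2}, D-finite series are closed under sums, products,
partial derivatives, coefficientwise (Hadamard) products, and
substitution of rational power series with zero constant term.

\begin{lem}
\label{lem:pairing}
Let $x$ and $\gamma$ be finite sets of variables. If
$\sum_\nu\phi_\nu(\gamma)x^\nu\in\bK[x][[\gamma]]$ and
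$\sum_\nu m_\nu x^\nu\in\bK[[x]]$ are D-finite, then so is
$\sum_\nu m_\nu\phi_\nu(\gamma)$.
\end{lem}

\begin{proof}
Multiply the second series by $(1-\gamma_l)^{-1}$ for every variable
$\gamma_l$, and take the Hadamard product with the first. This shows
that $\sum_\nu m_\nu\phi_\nu(\gamma)x^\nu\in\bK[x][[\gamma]]$ is
D-finite. Take a nonzero equation for it in the variable $\gamma_l$.
Divide by the largest power of $x_1-1$ that divides all coefficients,
and set $x_1=1$. The equation remains nonzero. Repeat this for the other
variables in $x$.
\end{proof}

\begin{thm}
\label{thm:Dfinite}
For each $n$, the series
$\cP_n=\sum_{g\,:\,2g-2+n>0}\hbar^{2g}P_{g,n}(y)\in\bQ[\hbar][[y]]$
is D-finite in $y$ over $\bQ(\hbar)$.
\end{thm}

\begin{proof}
Put $d=1/\hbar$ and $\bK=\bQ(d)$. In Steps 1 and 2 all series have
coefficients that are polynomials in $d$. So we may derive identities
between them by taking $d$ to be a positive integer.

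\emph{Step 1: a ratio of determinants.}
Let $M_1,\dots,M_{2n}$ be $d\times d$ matrices of indeterminates. Let
$\la\,\cdot\,\ra$ be the formal Gaussian expectation defined by Wick's
rule and
$$
\big\la(M_\alpha)_{kl}(M_\beta)_{k'l'}\big\ra
=\gamma_{\alpha\beta}
\big(\delta_{kl'}\delta_{lk'}+b\,\delta_{kk'}\delta_{ll'}\big),
$$
where $\gamma$ is a symmetric $2n\times2n$ matrix of variables. We claim
that
$$
\Psi(\gamma)=\bigg\la\prod_{i=1}^n
\frac{\det(1-M_{n+i})}{\det(1-M_i)}\bigg\ra
$$
is D-finite.

Introduce vectors $\xi_\alpha,\bar\xi_\alpha$ of length $d$. Their
components commute for $\alpha\le n$ and anticommute for $\alpha>n$.
Let $\bE$ be the Wick functional with
$\bE[\xi_{\alpha k}\bar\xi_{\beta l}]=\delta_{\alpha\beta}\delta_{kl}$,
and with no contraction between two barred or two unbarred variables.
The Gaussian integral
$\bE\exp\big(\sum_{k,l}\bar\xi_{\alpha k}M_{kl}\xi_{\alpha l}\big)$
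equals $\det(1-M)^{-1}$ for $\alpha\le n$, and $\det(1-M)$ for
$\alpha>n$. Taking $\la\,\cdot\,\ra$ first, we get $\Psi=\bE\,e^H$ with
$$
H=\half\sum_{\alpha,\beta}\gamma_{\alpha\beta}\sum_{k,l}
\bar\xi_{\alpha k}\xi_{\alpha l}
\big(\bar\xi_{\beta l}\xi_{\beta k}
+b\,\bar\xi_{\beta k}\xi_{\beta l}\big).
$$

Consider the scalar products $\sum_k\zeta_k\zeta'_k$, where $\zeta$ and
$\zeta'$ run over the $4n$ vectors. Denote the even ones by
$q=(q_1,q_2,\dots)$ and the odd ones by $\omega_1,\omega_2,\dots$.
Their number does not depend on $d$. Grouping the factors with index
$k$ and those with index $l$, we write $H$ as a polynomial in
$\gamma,q,\omega$ that is linear in $\gamma$ and independent of $d$.
Expanding in the odd elements gives a finite sum
$$
e^H=\sum_S\phi_S(\gamma,q)\,\omega^S
$$
over the sets $S$ of odd indices. Each
$\phi_S(\gamma,x)\in\bQ[x][[\gamma]]$ is a polynomial times the
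exponential of a polynomial, so it is D-finite. By
Lemma~\ref{lem:pairing}, the claim follows once we know that
$\sum_\nu\bE[q^\nu\omega^S]x^\nu$ is D-finite. This series is the
Hadamard product of the D-finite series $\sum_\nu\nu!\,x^\nu$ with
$$
m_S(x)=\bE\big[e^{x\cdot q}\,\omega^S\big].
$$

To compute $m_S$, introduce odd parameters $\theta$. The $d$ components
of the vectors are independent, so
$$
\bE\,e^{x\cdot q+\theta\cdot\omega}=\Phi(x,\theta)^d,
$$
where $\Phi$ is the left-hand side for $d=1$. In $\Phi$, integrate out
the anticommuting variables first. What remains is the expectation of a
polynomial times the exponential of a quadratic form in $2n$ commuting
Gaussian variables. Hence $\Phi=Q(x)^{-1/2}\,\tilde\Phi(x,\theta)$,
where $Q$ is a polynomial with $Q(0)=1$, and $\tilde\Phi$ is a
polynomial in $x,\theta$ and $1/Q$ with $\tilde\Phi(0,0)=1$.

Up to sign, $m_S$ is the coefficient of $\theta^S$ in $\Phi^d$. The
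binomial expansion in the nilpotent part of $\Phi$ is finite. So $m_S$
is $\Phi(x,0)^d$ times an element of $\bK(x)$. The logarithmic
derivatives of $\Phi(x,0)^d$ also lie in $\bK(x)$. Thus $m_S$ is
D-finite, and the claim is proved.

\emph{Step 2: gluings.}
Inside $\la\,\cdot\,\ra$, the operator $E_i$ measures the degree in
$M_i$. So it multiplies $\det(1-M_i)^{-1}$ by $\sum_{p\ge1}\tr M_i^p$.
Apply $E_1\cdots E_n$ to $\Psi$, and then replace $n+i$ by $i$ in every
subscript of $\gamma$. This amounts to setting $M_{n+i}=M_i$, and the
determinants cancel. We conclude that
$$
Z_N=\sum_{p_1,\dots,p_n\ge1}\Big\la\prod_{i=1}^n\tr M_i^{p_i}\Big\ra
=\sum_{p_1,\dots,p_n\ge1}\ \sum_{\text{all gluings}}
d^{\,v}\prod_\eta\gamma_{i_\eta j_\eta}
$$
is D-finite. The second equality is Wick's rule, and $v$ is the number
of vertices of the gluing. The same conclusion holds for every subset
of $N$. The sum over connected gluings is
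$$
Z_N^{\rm conn}=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}Z_J,
$$
where $\pi$ runs over the set partitions of $N$. It is therefore
D-finite too.

\emph{Step 3: return to $P_{g,n}$.}
A connected gluing of genus $g$ with $e$ edges has $v=e+2-2g-n$
vertices. Replace $\gamma_{ij}$ with $\hbar x_ix_j\gamma_{ij}$ in
$Z_N^{\rm conn}$. Then apply Lemma~\ref{lem:pairing} with
$\prod_i(-\log(1-x_i))$ as the second series, which divides each term
by $p_1\cdots p_n$. By (\ref{eq:gluing}), the series
$\sum_g\hbar^{2g}U_{g,n}(\gamma)$ is D-finite. For $n=1$ we may drop
$U_{0,1}$, whose derivative is algebraic. The substitution
$\gamma=\gamma(y)$ of Proposition~\ref{prop:change} is rational with
zero constant term. Finally, the logarithms in (\ref{eq:initial}) are
D-finite and may be subtracted. What is left is $\cP_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Theorem~\ref{thm:Dfinite}, the series $\vartheta^k\cP_n$, $k\ge0$,
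are linearly dependent over $\bQ(\hbar,y)$. Clear denominators and
divide by a power of $\hbar$. We obtain an operator
$L_0+\hbar L_1+\dots+\hbar^RL_R$ with $L_0\ne0$ that annihilates
$\cP_n$. The coefficient of $\hbar^{2g}$ in this equation is
(\ref{eq:linear}).

A graph of type $(g,n)$ has at least one vertex, and hence at least
$2g-1+n$ edges. So $P_{g,n}$ satisfies the condition on degrees. Write
$L_0=\sum_{k\ge k_0}\lambda_k(y,\vartheta)$, with the powers of
$\vartheta$ on the right, where $\lambda_k$ is homogeneous of degree $k$
in $y$ and $\lambda_{k_0}\ne0$. Suppose that $L_0\phi=0$ for a nonzero
polynomial $\phi$, whose lowest homogeneous part $\phi_e$ has degree
$e$. The part of degree $k_0+e$ of this equation reads
$\lambda_{k_0}(y,e)\,\phi_e=0$. So $\lambda_{k_0}(y,e)$ is the zero
polynomial, which happens for only finitely many $e$. Once $2g-1+n$
exceeds all of them, the difference of two solutions of
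(\ref{eq:linear}) that satisfy the condition on degrees must vanish.
\end{proof}

\begin{cor}
For fixed $n$ and $\bp$, the polynomials $x^nf_{g,n}(x;\bp)$ satisfy a
recursion of the form {\rm(\ref{eq:linear})} in the single variable $x$.
\end{cor}

\begin{proof}
By (\ref{eq:slice}), their generating series is a finite
$\bQ[x]$-linear combination of series obtained from $\cP_n$ by setting
each $y_{ij}$ equal to $x$ or to $0$. It is therefore D-finite, and the
preceding proof applies.
\end{proof}

\appendix
\section{Examples}

Write $u=y_{11}$, $v=y_{22}$ and $w=y_{12}$. For $b=0$ we have
\begin{align*}
P_{0,3}&=y_{12}y_{13}(1+y_{11})+y_{12}y_{23}(1+y_{22})
+y_{13}y_{23}(1+y_{33})+y_{12}y_{13}y_{23},\\
P_{1,1}&=\frac{u^2}{4}+\frac{u^3}{6},\\
P_{1,2}&=w\Big(u^2(1+u)^3+v^2(1+v)^3\Big)
+\frac{w^2}{2}\Big(u(1+u)^3+v(1+v)^3+uv\Big)\\
&\qquad+\frac{w^3}{3}\Big((1+u)^3+(1+v)^3-1+3uv\Big)
+\frac{w^4}{4}(1+u+v)^2 .
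\end{align*}
Theorem~\ref{thm:slice} gives the cell counts of $\cM_{1,2}$:
$$
f_{1,2}(x;\bp)=
\begin{cases}
\frac32x+6x^2+7x^3+\frac{31}{12}x^4,&p_1\ne p_2,\\[2pt]
\frac56x^2+\frac54x^3+\frac12x^4,&p_1=p_2.
\end{cases}
$$
At $x=-1$ both polynomials take the value $\chi(\cM_{1,2})=\frac1{12}$.

For $b=1$ we have
$$
P_{1,1}=\frac54u^2+\frac76u^3,\qquad
P_{\half,2}=w(u+u^2+v+v^2)+\frac{w^2}{2}(1+u+v).
$$
The polynomial $f_{\half,2}(x;\bp)$ is $1+\frac32x$ for $p_1\ne p_2$,
and $\frac12x$ for $p_1=p_2$.

\end{document}
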